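# Existence of the Viterbi process by Rolle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chigansky and Ritov proved that in a log-concave hidden Markov model on the real line, every initial segment of the maximum a posteriori path converges almost surely as the horizon grows. We give a half-page proof consisting of one application of Rolle's theorem and one count. It also gives an exponential rate. A short supplement shows that two of the five hypotheses of the theorem can be deleted.

## 1. The theorem

Let $X=(X_n)_{n\ge1}$ be a Markov chain on $\mathbb R$ with initial density $\mu$ and transition density $q$. Given $X$, the observations $Y_n$ are independent, with densities $p(X_n,\cdot)$. Write $x_{1:m}=(x_1,\dots,x_m)$, and let $\|\cdot\|$ be the Euclidean norm. The conditional density of $X_{1:n}$ given $Y_{1:n}$ is proportional to
$$
L_n(x)=\mu(x_1)\prod_{j=1}^{n}p(x_j,Y_j)\prod_{j=1}^{n-1}q(x_j,x_{j+1}),\qquad x\in\mathbb R^n .
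$$
Its maximizer $\hat X^n$ is the *maximum a posteriori (MAP) path*. If $\lim_n\hat X^n_{1:m}$ exists for every $m$, these limits define the *Viterbi process*.

The hypotheses of Chigansky and Ritov [1] are as follows. Here $\alpha_{12}=\partial^2\alpha/\partial u\,\partial v$.

* **(a1)** $\mu$ is $C^2$ and log-concave, and $-\log\mu\ge0$.
* **(a2)** $q(u,v)$ is a constant multiple of $e^{-\alpha(u,v)}$, where $\alpha\ge0$ is convex and $C^2$ on $\mathbb R^2$.
* **(a3)** $p(x,y)$ is a constant multiple of $e^{-\gamma(x,y)}$, where $\gamma\ge0$ is $C^2$ in $x$ and $\partial_x^2\gamma\ge\kappa$ for a constant $\kappa>0$.
* **(a4)** For some constant $C$, almost surely $\limsup_n\big(-\frac1n\log L_n(X_{1:n})\big)\le C$.
* **(a5)** For every $M>0$ we have $|\alpha_{12}|\le g(M)$ on $\{\alpha\le M\}$, where $g$ is non-decreasing and grows at most polynomially.

**Theorem 1.** *Assume (a1)–(a5). Almost surely, $\hat X^n_{1:m}$ converges as $n\to\infty$ for every $m$. The distance to the limit is $O(r^n)$, where $r<1$ is deterministic and does not depend on $m$.*

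The constant in $O(r^n)$ may depend on $m$ and on the sample point. The convergence assertion is the main theorem of [1] (Theorem 3.1 there).

**Theorem 2.** *The conclusion of Theorem 1 holds under (a1)–(a3) alone.*

We have stated (a4) in the form in which the proof in [1] uses it. It is printed there with the minus sign outside the upper limit, which is formally weaker. Theorem 2 covers both readings.

### Previous work

For finite state spaces, existence of the Viterbi process is proved by renewal arguments; see Caliebe and Rösler [2] and Lember and Koloydenko [3].

Under (a1)–(a5), the only earlier proof I know is the original one [1]. It introduces minimizers with a prescribed endpoint and differentiates them by the implicit function theorem. Dynamic programming identities then lead to a system of quadratic inequalities for the derivatives. The coefficients of that system are controlled through convexity of a value function, and the system is solved by an iterated pigeonhole argument in an appendix. The resulting rate is $O(n^{-s})$ for every $s$, and is exponential when $X$ is a Gaussian autoregression.

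Whiteley, Jones and Domanski [4] obtain exponential rates in $\mathbb R^k$ under a different hypothesis, "decay-convexity". Their Condition 1 forces $\alpha_{12}$ to be bounded. It therefore excludes models such as $\alpha(u,v)=(v-u/2)^4$, which [1] allows. General results on exponential decay of sensitivity in optimization, such as [5], also rely on uniform bounds on second derivatives.

### What is new

Section 2 proves Theorem 1 by comparing two consecutive MAP paths along the straight segment between them. It needs no auxiliary minimizers, implicit function theorem, dynamic programming, value function or iterated pigeonhole argument. It uses (a5) at a single level $M$, so the growth of $g$ plays no role. To my knowledge, the exponential rate in this generality and Theorem 2 are also new.

Two ideas are retained from [1]. Inequality (2) below is a finite-difference analogue of their Lemma 3.1, and they too count the indices at which $\alpha$ is large. Deducing geometric decay by bounding a partial energy by its own increment is a classical device, used for example in Toupin's proof of Saint-Venant's principle [6]. No result from these papers is assumed below.

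## 2. Proof of Theorem 1

Up to a deterministic additive constant of size $O(n)$, the function $-\log L_n$ equals
$$
h_n(w)=-\log\mu(w_1)+\sum_{j=1}^n\gamma(w_j,Y_j)+\sum_{j=1}^{n-1}\alpha(w_j,w_{j+1}).
$$
Every term is non-negative and convex. The Hessian of $h_n$ is tridiagonal, its $(j,j+1)$ entry is $\alpha_{12}(w_j,w_{j+1})$, and it is at least $\kappa I$ by (a3). So $h_n$ has a unique minimizer $\hat X^n$, and
$$
h_n(w)-h_n(\hat X^n)\ \ge\ \tfrac\kappa2\,\|w-\hat X^n\|^2 . \tag{1}
$$
(If $\mu$ has zeros, $h_n$ is $+\infty$ outside the open convex set $\{\mu(w_1)>0\}$. All minimizers and segments below lie in this set.)

Fix $n$ and put
$$
x=\hat X^n,\qquad z=\hat X^{n+1}_{1:n},\qquad d=z-x,\qquad S_j=d_1^2+\dots+d_j^2 .
$$

**Lemma 1.** *Let $j<n$ and $G>0$. If $|\alpha_{12}|\le G$ on the segment from $(x_j,x_{j+1})$ to $(z_j,z_{j+1})$, then*
$$
S_j\le\rho\,S_{j+1},\qquad\text{where }\ \rho=\frac{G^2}{G^2+\kappa^2}<1 .
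$$

*Proof.* Let $b=(d_1,\dots,d_j,0,\dots,0)\in\mathbb R^n$ and $f(t)=b^{\top}\nabla h_n(x+td)$. Since $x$ minimizes $h_n$, we have $f(0)=0$. Since $h_{n+1}-h_n$ involves only the coordinates $n$ and $n+1$, we have $\partial_ih_n(z)=\partial_ih_{n+1}(\hat X^{n+1})=0$ for $i<n$. Hence $f(1)=0$ as well.

By Rolle's theorem, $f'(t)=0$ for some $t\in(0,1)$. Let $w=x+td$ and $H=\nabla^2h_n(w)$. As $H$ is tridiagonal,
$$
0=b^\top Hd=b^\top Hb+\alpha_{12}(w_j,w_{j+1})\,d_jd_{j+1}.
$$
Since $b^\top Hb\ge\kappa S_j$, it follows that
$$
\kappa S_j\ \le\ G\,|d_j|\,|d_{j+1}|\ \le\ G\sqrt{S_j}\,\sqrt{S_{j+1}-S_j}. \tag{2}
$$
Thus $\kappa^2S_j\le G^2(S_{j+1}-S_j)$, which is the claim. ∎

*Proof of Theorem 1.* **Two linear bounds.** By (a4) there is a constant $B>0$ such that, almost surely, for all large $n$,
$$
0\le h_n(x)\le h_n(z)\le h_{n+1}(\hat X^{n+1})\le h_{n+1}(X_{1:n+1})\le Bn .
$$
By (1) and the non-negativity of the terms of $h_n$,
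$$
S_n\le\frac{2Bn}{\kappa},\qquad\quad \sum_{j=1}^{n-1}\big[\alpha(x_j,x_{j+1})+\alpha(z_j,z_{j+1})\big]\le 2Bn . \tag{3}
$$

**The count.** By (a5), choose $G>0$ with $|\alpha_{12}|\le G$ on the convex set $\{\alpha\le4B\}$. At most $n/2$ of the brackets in (3) exceed $4B$. For every other $j$, both $(x_j,x_{j+1})$ and $(z_j,z_{j+1})$ lie in this convex set, so Lemma 1 applies.

Hence at least $n/2-m$ of the $n-m$ inequalities $S_m\le S_{m+1}\le\dots\le S_n$ improve by the factor $\rho$. For all large $n$, therefore,
$$
\big\|\hat X^{n+1}_{1:m}-\hat X^n_{1:m}\big\|^2=S_m\le\frac{2Bn}{\kappa}\,\rho^{\,n/2-m}.
$$
So the increments of $\hat X^n_{1:m}$ are $O(r^n)$ for any $r\in(\rho^{1/4},1)$. Summing them proves the theorem. ∎

**Remark.** The proof applies to any fixed observation sequence for which $\min h_n=O(n)$, whether or not it was generated by the model. It also works for states in $\mathbb R^k$: the Hessian is then block tridiagonal, and $|\alpha_{12}|$ is an operator norm.

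## 3. Supplement: removing (a4) and (a5)

This section is not needed for Theorem 1. We assume only (a1)–(a3), and obtain a substitute for (3) from two facts. The first is an instance of the equality case of the Prékopa–Leindler inequality, due to Dubuc [7]. The second is a crude form of the known concentration of a log-concave posterior around its mode; see Pereyra [8]. We prove both directly.

**Lemma 2.** *There are $a\in\mathbb R$ and a convex $C^2$ function $\psi$ such that $\alpha(u,v)=\psi(v-au)$. The variables $W_j=X_{j+1}-aX_j$ are i.i.d. with finite second moment.*

*Proof.* Let $F$ be a finite convex function on a Euclidean space. If $\{F\le F(0)+1\}$ lies in the open ball of radius $R$ about $0$, then convexity gives
$$
F(w)\ge F(0)+\|w\|/R\qquad\text{for }\|w\|\ge R. \tag{4}
$$
Since $\iint q(u,v)\,dv\,du=\infty$, the function $\alpha$ cannot satisfy (4). So there are $w_k\in\mathbb R^2$ with $\alpha(w_k)\le\alpha(0)+1$ and $\|w_k\|\to\infty$. Passing to a subsequence, we may assume $w_k/\|w_k\|\to\theta$, a unit vector. For $\xi\in\mathbb R^2$, $t\ge0$ and $\lambda_k=t/\|w_k\|$, convexity gives
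$$
\alpha(\xi+t\theta)=\lim_k\alpha\big((1-\lambda_k)\xi+\lambda_kw_k\big)\le\alpha(\xi).
$$
In other words, $q(u+t\theta_1,v+t\theta_2)\ge q(u,v)$. Both sides are continuous probability densities in $v$, so they are equal. Thus $\alpha$ is constant on lines parallel to $\theta$. We have $\theta_1\ne0$, because a probability density on $\mathbb R$ is not constant. Take $a=\theta_2/\theta_1$ and $\psi=\alpha(0,\cdot)$.

Given $X_{1:j}$, the variable $W_j$ has density proportional to $e^{-\psi}$, so the $W_j$ are i.i.d. Since $e^{-\psi}$ is integrable, the interval $\{\psi\le\psi(0)+1\}$ is bounded. By (4), the $W_j$ have exponentially decaying tails. ∎

**Lemma 3.** *Almost surely, $\|X_{1:n}-\hat X^n\|^2\le4n/\kappa$ for all large $n$.*

*Proof.* Let $V=X_{1:n}-\hat X^n$ and $F(v)=h_n(\hat X^n+v)-h_n(\hat X^n)$. Given $Y_{1:n}$, the vector $V$ has density proportional to $e^{-F}$. Since $F$ is convex and $F(0)=0$, we have $F(v/2)\le F(v)/2$. Therefore
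$$
\mathbb E\big[e^{F(V)/2}\,\big|\,Y_{1:n}\big]=\frac{\int e^{-F(v)/2}\,dv}{\int e^{-F(v)}\,dv}\le\frac{\int e^{-F(v/2)}\,dv}{\int e^{-F(v)}\,dv}=2^n .
$$
Markov's inequality gives $\mathbb P(F(V)>2n)\le(2/e)^n$. The claim follows from the Borel–Cantelli lemma and (1). ∎

*Proof of Theorem 2.* Keep the notation $x,z,S_j$ of Section 2, and let $\beta(u,v)=(v-au)^2$. By Lemma 3 at times $n$ and $n+1$, almost surely, for all large $n$, both $x$ and $z$ lie within distance $\sqrt{8n/\kappa}$ of $X_{1:n}$. In particular $S_n\le32n/\kappa$. For $w\in\{x,z\}$, the triangle inequality gives
$$
\Big(\sum_{j<n}\beta(w_j,w_{j+1})\Big)^{1/2}\le\Big(\sum_{j<n}W_j^2\Big)^{1/2}+(1+|a|)\sqrt{8n/\kappa}.
$$
By the strong law of large numbers, there is thus a deterministic $B$ such that, almost surely, (3) holds for all large $n$ with $\beta$ in place of $\alpha$.

The function $\beta$ is non-negative and convex. Moreover $\alpha_{12}(u,v)=-a\psi''(v-au)$ is bounded on $\{\beta\le4B\}$, because $\psi''$ is continuous. Lemma 1 used only (a1)–(a3). So the count in Section 2 applies unchanged, with the convex set $\{\beta\le4B\}$ in place of $\{\alpha\le4B\}$. ∎
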